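\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{question}[defn]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\WW{\mathcal{W}}
\def\YY{\mathcal{Y}}
\def\oD{\overline{\Delta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Self-similarity in the classification of sheaves on three dimensional projective space}
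\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every moduli space of semistable torsion-free sheaves on $\P^3$ is isomorphic to one whose second and third Chern characters are both maximal. In particular, every Hilbert scheme of space curves is such an extremal moduli space, although these were conjectured to be smooth and irreducible. We also show that the Dr\'ezet--Le Potier function of $\P^3$ reappears in the third term of its own expansion at slope zero.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

On $\P^2$ the Chern characters of semistable sheaves are known by work of Dr\'ezet and Le Potier \cite{DLP85}. Apart from exceptional bundles, the discriminant has to lie above an explicit function of the slope. On $\P^3$ the problem was solved up to rank four by Schmidt \cite{Sch21}, after Okonek and Spindler \cite{OS85} had treated rank two and Mir\'o-Roig \cite{MR87} rank three. This article is about arbitrary rank. We show that the boundary of the set of semistable Chern characters contains a copy of the whole classification problem, moduli spaces included.

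We use the notation of \cite{Sch21}. Thus $D(r,c)$ is the largest $\ch_2$ of a slope-semistable sheaf with $\ch_{\leq 1} = (r,c)$, and $E(r,c,d)$ is the largest $\ch_3$ of a $2$-Gieseker-semistable sheaf with $\ch_{\leq 2} = (r,c,d)$. The moduli space of Gieseker-semistable sheaves with Chern character $v$ is $M(v)$. Moduli spaces of sheaves on $\P^3$ can be very singular, but maximizing $\ch_3$ was expected to remove all pathologies.

\begin{conj}[{\cite{Sch20}, \cite[Conjecture 1.5]{Sch21}}]
\label{conj:schmidt}
Whenever Gieseker-semistable sheaves with $\ch_{\leq 2} = (r,c,d)$ exist, the space $M(r,c,d,E(r,c,d))$ is irreducible, and its stable locus is smooth.
\end{conj}

This holds for $r \leq 4$ by \cite[Theorem 1.6]{Sch21}. Our main result says that in general the extremal moduli spaces have no special properties at all. For a sheaf $Y$ with Chern character $y$ and for $k \gg 0$, define the syzygy sheaf and its Chern character by
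\[
S_k(Y) \coloneqq \ker\big(H^0(Y(k)) \otimes \OO \to Y(k)\big), \qquad v_k(y) \coloneqq \chi(y(k)) \ch(\OO) - y(k).
\]

\begin{thm}
\label{thm:main_moduli}
Let $y$ be the Chern character of a sheaf of positive rank on $\P^3$. For all $k \gg 0$ the class $v_k(y) = (r,c,d,e)$ has the following properties.
\begin{enumerate}
    \item Every slope-semistable sheaf $E$ with $\ch_{\leq 1}(E) = (r,c)$ satisfies $\ch_2(E) \leq d$. If equality holds, then $\ch_3(E) \leq e$.
    \item The slope-semistable sheaves with Chern character $v_k(y)$ are exactly the sheaves $S_k(Y)$, where $Y$ is Gieseker-semistable with $\ch(Y) = y$. They are Gieseker-semistable, and $S_k(Y)$ is slope-stable if and only if $Y$ is Gieseker-stable.
    \item The functor $S_k$ induces an isomorphism of schemes $M(y) \cong M(v_k(y))$.
\end{enumerate}
In particular, if $M(y)$ is non-empty, then $d = D(r,c)$ and $e = E(r,c,d)$.
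\end{thm}

\begin{cor}
\label{cor:all_moduli}
Every non-empty moduli space of Gieseker-semistable sheaves of positive rank on $\P^3$ is isomorphic to a space $M(r,c,d,e)$ with $d = D(r,c)$ and $e = E(r,c,d)$ that parametrizes only vector bundles. This applies to every Hilbert scheme of curves or points in $\P^3$.

In particular, Conjecture \ref{conj:schmidt} is false. Even if all its points are slope-stable vector bundles, an extremal moduli space can have a generically non-reduced component, and it can have arbitrarily many irreducible components.
\end{cor}

The function $D$ looks like an invariant of surface type, while $E$ is a genuine threefold invariant. Nevertheless, the first one determines the second one in the coprime case.

\begin{cor}
\label{cor:D_determines_E}
Let $y = (y_0,y_1,y_2,y_3)$ be the Chern character of a sheaf with $y_0 > 0$ and $\gcd(y_0,y_1) = 1$. Let $v_k(y) = (r,c,d,e)$ with $k \gg 0$. Then $y_3 \leq E(y_0,y_1,y_2)$ if and only if $D(r,c) = d$.
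\end{cor}

We also obtain that $D(r,c)/r$ is not determined by the slope in the way it is on $\P^2$. This answers the first part of \cite[Question 1.2]{Sch21} (see Corollary \ref{cor:scaling}).

Our second theorem concerns the analog of the Dr\'ezet--Le Potier curve. For $x \in \R$ let
\[
\delta(x) \coloneqq \sup_{\eta > 0} \ \inf \left\{ \frac{\mu(E)^2}{2} - \frac{\ch_2(E)}{\ch_0(E)} \ : \ E \text{ slope-semistable on } \P^3, \ |\mu(E) - x| < \eta \right\}.
\]
This function is even and has period one. On $\P^2$ the Dr\'ezet--Le Potier curve is an arc of a parabola on either side of an integer. On $\P^3$ the germ of $\delta$ at zero determines all of $\delta$.

\begin{thm}
\label{thm:main_delta}
For every $x \in \R$ we have
\[
\delta(x) = \liminf \left( 1 + \sqrt{24} \cdot \frac{\delta(\mu) - \sqrt{3\mu/2} + 3\mu/2}{\mu^{3/2}} \right),
\]
where the lower limit is taken over $\mu > 0$ with $\mu \to 0$ and $\sqrt{6/\mu} \to x$ in $\R/\Z$.
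\end{thm}

In other words, the expansion
\[
\delta(\mu) \approx \sqrt{\frac{3\mu}{2}} - \frac{3\mu}{2} + \frac{\delta\big(\sqrt{6/\mu}\big) - 1}{\sqrt{24}} \, \mu^{3/2}
\]
holds in the sense of lower limits. We do not compute $\delta$, $D$, or $E$ in general, and we give no explicit bound for $k$ in Theorem \ref{thm:main_moduli}. The two theorems show what a complete answer would have to contain.

Syzygy sheaves have been studied extensively. Their stability for large twists is known in rank one by Ein, Lazarsfeld, and Mustopa \cite{ELM13} and Rekuski \cite{Rek23a}. For Gieseker-stable sheaves on surfaces see \cite{Rek23b, Syz26}. The closest result to Theorem \ref{thm:main_moduli} is due to Fantechi and Mir\'o-Roig \cite{FM23}. They show that in dimension at least three the syzygy construction gives open embeddings between moduli spaces of simple vector bundles. Our contribution is the converse: no other semistable sheaf has the same Chern character, and none has a larger one. In rank two, moduli spaces just below the maximal third Chern character were recently studied in \cite{AJO26}.

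\begin{question}
Do Theorems \ref{thm:main_moduli} and \ref{thm:main_delta} have analogs on $\P^n$ for $n \geq 4$?
\end{question}

\subsubsection*{Ingredients in the proof}

The rank of $v_k(y)$ grows like $k^3$, so listing walls in tilt stability is not an option. We use inequalities that hold in all ranks instead.

The first one is a sharp bound for $\ch_2$ near slope zero (Theorem \ref{thm:cusp}). As in work of Li \cite{Li19}, it is proved by studying a minimal counterexample. The class $v_k(y)$ misses this bound only by a constant. By taking Harder--Narasimhan filtrations of extensions by the canonical bundle, we deduce that a semistable sheaf $E$ with these invariants has bounded $h^2(E)$. This bounds $\ch_3(E)$ from above.

The generalized Bogomolov inequality bounds $\ch_3(E)$ from below. Each Harder--Narasimhan factor of $E[1]$ in tilt stability behaves numerically like two point masses at the ends of its wall. Since the two bounds for $\ch_3(E)$ almost agree, the masses must concentrate near $0$ and near $k$. The part near $0$ turns out to be a trivial bundle, and the part near $k$ is $Y(k)$. Theorem \ref{thm:main_delta} follows from a scale invariant version of this estimate.

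Filtrations near the point corresponding to $\OO$ were used by Bayer \cite{Bay18} and Feyzbakhsh \cite{Fey20} for Brill--Noether problems. Pairing Chern characters with polynomials is the point of view of \cite{Li25}.

\subsubsection*{Plan of the paper}

Section \ref{sec:stability} collects what we need about slope stability and tilt stability. The bounds for sheaves of small slope are in Section \ref{sec:small}. In Section \ref{sec:syzygy} we prove Theorem \ref{thm:main_moduli} and its corollaries, and in Section \ref{sec:delta} we prove Theorem \ref{thm:main_delta}.

\subsubsection*{Notation}

We work on $\P^3$ over $\C$ and identify each $\ch_i$ with a rational number.

\begin{center}
\begin{tabular}{ r l }
$\HH^i(E)$ & the $i$-th cohomology sheaf of a complex $E$ \\
$\ch^{\beta}(E)$ & the twisted Chern character $\ch(E) \cdot \ch(\OO(-\beta))$ for $\beta \in \R$ \\
$\Delta(E)$ & $\ch_1(E)^2 - 2\ch_0(E)\ch_2(E)$ \\
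$\oD(E)$ & $\Delta(E)/(2\ch_0(E)^2)$ \\
$\kappa(E)$ & $2\ch_2(E)/\ch_1(E)$ \\
$\Phi(t)$ & $(t^2 + 6t + 11)/6$, so that $\chi(\OO(t)) = 1 + t\Phi(t)$ \\
$\pair{f}{E}$ & the linear pairing with polynomials of degree $\leq 3$ given by $\pair{t^i}{E} = i! \ch_i(E)$
\end{tabular}
\end{center}

Note that $\pair{f}{\OO(n)} = f(n)$ and $\chi = \ch_3 + 2\ch_2 + \tfrac{11}{6}\ch_1 + \ch_0$.


\section{Stability conditions}
\label{sec:stability}

We refer to \cite{HL10} for stability of sheaves. By \emph{the slopes} of a torsion-free sheaf we mean the slopes of its Harder--Narasimhan factors in slope stability. All we need about $2$-Gieseker semistability is that it is implied by Gieseker semistability and implies slope semistability.

\begin{thm}
\label{thm:sheaf_facts}
\begin{enumerate}
    \item (Bogomolov) A slope-semistable sheaf $E$ satisfies $\Delta(E) \geq 0$.
    \item (\cite[Proposition 3.2]{Li19}) A slope-semistable sheaf with $-\tfrac12 < \mu < 0$ has $\ch_2 < 0$.
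    \item (\cite[Theorem 2]{Sim92}) A reflexive slope-semistable sheaf on $\P^3$ with $\ch_1 = \ch_2 = 0$ is a trivial bundle.
    \item (\cite[Theorem 4.4]{Lan04}) Fix $r > 0$, $c$, and $A$. The torsion-free sheaves with $\ch_{\leq 1} = (r,c)$, all slopes at most $A$, and $\ch_2, \ch_3 \geq -A$ form a bounded family.
\end{enumerate}
\end{thm}

\begin{lem}
\label{lem:trivial}
A torsion-free sheaf $F$ with $\ch_1(F) = 0$ that is generically generated by global sections is a trivial bundle. A slope-semistable sheaf of slope zero satisfies $h^0 \leq \ch_0$.
\end{lem}

\begin{proof}
Choose sections $\OO^{\oplus n} \to F$ that form a basis at the generic point. The cokernel has codimension at least two. Hence $\OO^{\oplus n} \to F \subset F^{\vee\vee}$ is an isomorphism. For the second claim, apply the first one to the subsheaf generated by all global sections.
\end{proof}

Next, we recall tilt stability from \cite{BMT14, BMS16}. The abelian category $\Coh^{\beta}(\P^3)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\HH^{-1}(E)$ is torsion-free with slopes at most $\beta$, and $\HH^0(E)$ modulo torsion has slopes greater than $\beta$. For $\alpha > 0$ the tilt slope is
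\[
\nu_{\alpha,\beta} \coloneqq \frac{\ch_2^{\beta} - \frac{\alpha^2}{2}\ch_0}{\ch_1^{\beta}},
\]
with value $+\infty$ if $\ch_1^{\beta} = 0$. Harder--Narasimhan filtrations exist.

\begin{thm}[\cite{BMT14, Mac14, BMS16}]
\label{thm:bmt}
A $\nu_{\alpha,\beta}$-semistable object $H$ satisfies $\Delta(H) \geq 0$ and
\[
\alpha^2 \Delta(H) + 4 \ch_2^{\beta}(H)^2 - 6\ch_1^{\beta}(H)\ch_3^{\beta}(H) \geq 0.
\]
\end{thm}

Let $H$ be $\nu_{\alpha,\beta}$-semistable of finite slope. Its \emph{interval} $(a,b)$ is defined by $a < \beta < b$ and
\[
a + b = 2\beta + 2\nu_{\alpha,\beta}(H), \qquad (\beta - a)(b - \beta) = \alpha^2.
\]
For fixed $(\alpha,\beta)$ both $a$ and $b$ are increasing functions of the tilt slope. The numerical wall for $H$ through $(\alpha,\beta)$ is the semicircle with endpoints $a$ and $b$. It is a standard fact that $H$ is semistable at every point of it (see \cite[Appendix B]{BMS16}). We define the \emph{masses} of $H$ as
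\[
m^+ \coloneqq \frac{\ch_1^{a}(H)}{b-a}, \qquad m^- \coloneqq \frac{\ch_1^{b}(H)}{b-a}.
\]

\begin{lem}
\label{lem:masses}
Let $H$ be as above.
\begin{enumerate}
    \item The masses are non-negative and not both zero. We have $\pair{f}{H} = m^+ f(b) - m^- f(a)$ if $\deg f \leq 2$, and $\pair{f}{H} \leq m^+ f(b) - m^- f(a)$ if $f$ is a monic cubic.
    \item Let $a < \beta' < b$ and $q = (t-a)(t-b)$. Then $H \in \Coh^{\beta'}(\P^3)$. The pairing $\pair{q}{\cdot}$ is non-positive on subobjects and non-negative on quotients of $H$ in this category.
    \item Let $(\alpha',\beta')$ lie strictly inside the semicircle. Then the Harder--Narasimhan factors of $H$ at $(\alpha',\beta')$ have finite slope, and their intervals are contained in $(a,b)$.
    \item If $\ch_0(H) > 0$, then there is a slope-semistable sheaf $Q$ with $b \leq \mu(Q) \leq \mu(H)$ and $2\oD(Q) \leq (\mu(H) - a)(\mu(H) - b)$.
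\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
    \item The definition of the interval says $\pair{(t-a)(t-b)}{H} = 0$. This gives the formula for $\deg f \leq 2$. Put $u = b - \beta$ and $w = \beta - a$. Then $\ch_1^{\beta}(H) = m^+ u + m^- w > 0$ and $\Delta(H) = m^+ m^- (b-a)^2 \geq 0$, so the masses are non-negative. Since $\alpha^2 = uw$, we get
    \[
    \alpha^2 \Delta(H) + 4\ch_2^{\beta}(H)^2 = (m^+ u + m^- w)(m^+ u^3 + m^- w^3).
    \]
    Thus Theorem \ref{thm:bmt} is the claim for $f = (t-\beta)^3$. Any other monic cubic differs from this one by a polynomial of degree at most two.

    \item This restates semistability at the point of the semicircle with coordinate $\beta'$.

    \item Non-zero subobjects of $H$ in $\Coh^{\beta'}(\P^3)$ have $\ch_1^{\beta'} > 0$, so all slopes are finite. Let $H_1$ be the first factor and $(a_1,b_1)$ its interval. Suppose that $b_1 > b$. As $(\alpha',\beta')$ lies inside the semicircle, we get $a < a_1 < \beta'$. Hence $q(b_1) > 0 > q(a_1)$, and $\pair{q}{H_1} > 0$ by (i). This contradicts (ii). In the same way, the left endpoint of the last factor is at least $a$. The claim follows, since the endpoints are monotone in the slope.

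    \item Let $Q$ be the last Harder--Narasimhan factor of $\HH^0(H)$ in slope stability. By (ii) we have $\mu(Q) \geq b$, and the slopes of $\HH^{-1}(H)$ are at most $a$. Therefore,
    \[
    \ch_1^b(H) \geq \ch_1^b(\HH^0(H)) \geq \ch_0(H)(\mu(Q) - b),
    \]
    which means $\mu(Q) \leq \mu(H)$. Since $Q$ is a quotient of $H$ in $\Coh^{\beta}(\P^3)$, part (ii) gives $0 \leq \pair{q}{Q}/\ch_0(Q) = q(\mu(Q)) - 2\oD(Q)$. \qedhere
\end{enumerate}
\end{proof}

\begin{lem}
\label{lem:origin}
Let $E$ be a reflexive slope-semistable sheaf with $\mu(E) < 0$, and let $\alpha > 0$. The Harder--Narasimhan factors of $E[1]$ at $(\alpha,0)$ have $\ch_1 > 0$. The last one is $F[1]$ for a torsion-free sheaf $F$ with slopes in $[\mu(E),0]$.
\end{lem}

\begin{proof}
Let $A \subset E[1]$ be a subobject in $\Coh^0(\P^3)$ with $\ch_1(A) = 0$. Then $\HH^{-1}(A) \subset E$ has $\ch_1 = 0$, so it vanishes, and $A$ is a sheaf of dimension at most one. Since $E$ is reflexive, $\Ext^1(A,E) = 0$ and thus $A = 0$. This proves the first claim.

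Any quotient $E[1]/A$ has the form $F[1]$, where $F$ has slopes at most zero. The sequence $E \to F \to \HH^0(A) \to 0$ shows that these slopes are at least $\mu(E)$.
\end{proof}


\section{Sheaves of small slope}
\label{sec:small}

The goal of this section is to prove the following bound, and to control $h^2$ for sheaves that almost attain it. Equality holds for $S_{\tau}(\OO)$ if $\tau$ is a large integer.

\begin{thm}
\label{thm:cusp}
Let $\tau \geq 9$ be a real number, and let $E$ be a torsion-free sheaf with slopes in $[-1/\Phi(\tau), 0]$. Then $2\ch_2(E) \leq \tau \ch_1(E)$.
\end{thm}

\subsection{Preparatory lemmas}

\begin{lem}
\label{lem:extension}
Let $E$ be slope-semistable with $\mu(E) > -4$, and let
\[
0 \to \OO(-4)^{\oplus h} \to E' \to E \to 0
\]
be given by $h$ linearly independent classes in $\Ext^1(E,\OO(-4)) = H^2(E)^{\vee}$. Then the slopes of $E'$ lie in $(-4,\mu(E)]$.
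\end{lem}

\begin{proof}
The upper bound is clear. Linear independence gives $\Hom(E',\OO(-4)) = 0$. Suppose that the last Harder--Narasimhan factor $T$ of $E'$ has slope at most $-4$. The image of $\OO(-4)^{\oplus h} \to T$ has $\ch_1^{-4} \geq 0$. The cokernel is a quotient of $E$, so it has $\ch_1^{-4} \geq 0$, with strict inequality if its rank is positive. Hence the cokernel is torsion and $\mu(T) = -4$. By Lemma \ref{lem:trivial} the sheaf $T(4)$ is trivial, a contradiction.
\end{proof}

For a torsion-free sheaf $E$ with $-4 < \mu(E) < 0$ we put
\[
z(E) \coloneqq -\frac{\ch_2(E)}{\ch_0(E)} = \frac{\kappa(E)|\mu(E)|}{2}, \qquad s(E) \coloneqq \frac{8 + z(E)}{4 + \mu(E)}, \qquad \vartheta(E) \coloneqq 3\Phi(\kappa(E)) - \frac{3}{|\mu(E)|}.
\]
We call $E$ \emph{small} if it is slope-semistable and $s(E) \leq \tfrac{29}{14}$. This inequality is equivalent to
\begin{equation}
\label{eq:small}
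29 + 7\kappa(E) \leq \frac{4}{|\mu(E)|}.
\end{equation}
The Bogomolov inequality gives $s(E) \geq 2 + |\mu(E)|/2$. Therefore, a small sheaf satisfies $|\mu(E)| \leq \tfrac17$. By Theorem \ref{thm:sheaf_facts}(ii) it has $\ch_2(E) < 0$, so $z(E)$ and $\kappa(E)$ are positive.

\begin{lem}
\label{lem:reduction}
For every small sheaf $E$ there is a small sheaf $F$ with the following properties.
\begin{enumerate}
    \item We have $\kappa(F) \leq \kappa(E)$ and $z(F) \leq z(E)$.
    \item The object $F[1]$ is $\nu_{\alpha,0}$-semistable for all sufficiently small $\alpha > 0$.
    \item We have $0 \leq \pair{t^2(t - \kappa(F))}{F} \leq 2|\ch_1(F)| \vartheta(F)$.
\end{enumerate}
In particular, $\vartheta(F) \geq 0$ and $\kappa(F) > \sqrt{11}$.
\end{lem}

\begin{proof}
Among the small sheaves satisfying (i), choose $F$ with $|\ch_2(F)|$ minimal. After passing to the double dual, we may assume that $F$ is reflexive. Write $\ch(F) = (r,c,d,e)$ and $\kappa = \kappa(F)$.

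Suppose that $F[1]$ is not $\nu_{\alpha,0}$-semistable for some $\alpha$ with $\alpha^2 < 1/(r|c|)$. Let $F'[1]$ be its last Harder--Narasimhan factor. By Lemma \ref{lem:origin} we have $0 < |\ch_1(F')| < |c|$, and the slopes of $F'$ lie in $[\mu(F),0]$. Moreover,
\[
\kappa(F') \leq 2\nu_{\alpha,0}(F'[1]) < 2\nu_{\alpha,0}(F[1]) < \kappa + \frac{1}{c^2}.
\]
Comparing denominators shows $\kappa(F') \leq \kappa$. A Harder--Narasimhan factor of $F'$ of slope zero has $\ch_2 \leq 0$. Hence there is a factor $F''$ of negative slope with $\kappa(F'') \leq \kappa$. From $|\mu(F'')| \leq |\mu(F)|$ we get $z(F'') \leq z(F)$ and $s(F'') \leq s(F)$. Thus $F''$ is small and satisfies (i). But $2|\ch_2(F'')| = \kappa(F'')|\ch_1(F'')| < 2|d|$, contradicting minimality. This proves (ii).

Suppose next that $H^2(F) \neq 0$, and take a non-split extension $F'$ of $F$ by $\OO(-4)$. We have $s = (8\ch_0 - \ch_2)/(4\ch_0 + \ch_1)$, and both numerator and denominator vanish on $\OO(-4)$. By Lemma \ref{lem:extension} the denominator is positive on each Harder--Narasimhan factor of $F'$. So some factor $F''$ satisfies $s(F'') \leq s(F)$ and is small. Since $\mu(F'') \leq \mu(F)$, we get $z(F'') \leq z(F)$ and $\kappa(F'') \leq \kappa$.

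If $F'' = F'$, then $\ch_2(F'') = d + 8$, contradicting minimality. Otherwise $\ch_0(F'') \leq r$, and minimality forces $\ch_0(F'') = r$ and $z(F'') = z(F)$. Then $\mu(F'') = \mu(F)$, and the remaining factor of $F'$ has slope $-4$. This contradicts Lemma \ref{lem:extension}.

We have shown $H^2(F) = 0$. As $H^0(F) = 0$, we get $\chi(F) \leq 0$. This is the upper bound for $\pair{t^2(t-\kappa)}{F} = 6e + \kappa^2|c|$ in (iii). The lower bound is Theorem \ref{thm:bmt} for $\beta = 0$ and $\alpha \to 0$. Finally, $\Phi(\kappa) \geq 1/|\mu(F)| \geq 7 > \Phi(\sqrt{11})$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
By additivity and the Bogomolov inequality, we may assume that $E$ is slope-semistable with $\mu(E) < 0$. Suppose that $\kappa(E) < \tau$. Since $29 + 7\tau \leq 4\Phi(\tau)$ for $\tau \geq 9$, the sheaf $E$ is small by \eqref{eq:small}. Let $F$ be as in Lemma \ref{lem:reduction}. The function $\Phi(t)/t$ is increasing for $t \geq \sqrt{11}$. We get the contradiction
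\[
\frac{\Phi(\tau)}{\tau} < \frac{1}{\kappa(E)|\mu(E)|} = \frac{1}{2z(E)} \leq \frac{1}{2z(F)} \leq \frac{\Phi(\kappa(F))}{\kappa(F)} < \frac{\Phi(\tau)}{\tau}. \qedhere
\]
\end{proof}

The point of the next statement is that the bound does not depend on the rank.

\begin{prop}
\label{prop:h2}
There is a constant $\tau_0 \geq 9$ with the following property. For every $A > 0$ there is $A'$ such that $h^2(E) \leq A'$ for every slope-semistable sheaf $E$ that satisfies either
\begin{enumerate}
    \item $\mu(E) = 0$ and $\ch_2(E) \geq -A$, or
    \item $\mu(E) = -1/\Phi(\tau)$ with $\tau \geq \tau_0$, and $\ch_2(E) \geq \tfrac{\tau}{2}\ch_1(E) - A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m = -\mu(E)$. Put $z_0 = 0$ in case (i) and $z_0 = \tau m/2$ in case (ii). Let $m_* = 1/\Phi(9)$, and choose $\tau_0$ so large that $z_0 + 2m \leq m_*/4$. Then $\sigma \coloneqq (8 + z_0)/(4 - m)$ lies in $[2,3]$. We define linear functionals
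\[
P \coloneqq -\ch_1 - m\ch_0, \qquad L \coloneqq -\ch_2 - z_0\ch_0 + \sigma P.
\]
Let $h = h^2(E)$, and let $E'$ be the extension from Lemma \ref{lem:extension}. Since $L(\OO(-4)) = 0$, we have $L(E') \leq A$ and $P(E') = (4-m)h$. Let $F$ be a Harder--Narasimhan factor of $E'$ and $m' = -\mu(F) \in [m,4)$. There are three cases.
\begin{enumerate}[label=(\alph*)]
    \item Assume $m' \leq m_*$. If $m' > 0$, write $m' = 1/\Phi(\tau')$ with $\tau' \geq 9$. Theorem \ref{thm:cusp} gives $z(F) \geq \tau'/(2\Phi(\tau')) \geq z_0$. If $m' = 0$, then $z_0 = 0$ and $\ch_2(F) \leq 0$. Either way, $L(F) \geq 2P(F) \geq 0$.

    \item Assume $m_* < m' \leq 3$. The Bogomolov inequality gives $z(F) \geq -\tfrac32 m'$. Therefore, $L(F)/\ch_0(F) \geq m'/2 - z_0 - 2m \geq m'/4$, and $L(F) \geq P(F)/4 \geq 0$.

    \item Assume $3 < m' < 4$ and let $w = \ch_1(F(4)) \geq 1$. We compute $L(F) = (4-\sigma)w - \ch_2(F(4))$. The Bogomolov inequality gives $\ch_2(F(4)) \leq w/2$, so $L(F) \geq w/2$.
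\end{enumerate}
In particular, $0 \leq L(F) \leq A$ for all factors. In case (c) it follows that $\ch_2(F(4)) \geq -A$. Thus the slope-semistable sheaf $F(4)^{\vee}$ has $\ch_1 = -w$ and $\kappa \leq 2A$. Theorem \ref{thm:cusp} implies $\ch_0(F) < w\Phi(2A+9)$, and hence $P(F) \leq 4\ch_0(F) \leq 8\Phi(2A+9)L(F)$.

The last bound for $P(F)$ holds in cases (a) and (b) as well. Summing over all factors gives $(4-m)h \leq 8A\Phi(2A+9)$.
\end{proof}

\begin{cor}
\label{cor:slope_zero}
For reflexive slope-semistable sheaves $X$ of slope zero, $\ch_3(X)$ is bounded from below in terms of $\ch_2(X)$ alone.
\end{cor}

\begin{proof}
We have $\ch_2(X^{\vee}) = \ch_2(X)$. The sum $\ch_3(X) + \ch_3(X^{\vee})$ is the length of $\mathcal{E}xt^1(X,\OO)$, so it is non-negative. By Lemma \ref{lem:trivial} we have $\chi(X^{\vee}) \leq \ch_0(X) + h^2(X^{\vee})$. Now Proposition \ref{prop:h2} bounds $\ch_3(X^{\vee})$ from above.
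\end{proof}


\section{Syzygy sheaves and the third Chern character}
\label{sec:syzygy}

In this section we fix a Chern character $y = (\rho, y_1, y_2, y_3)$ with $\rho > 0$ and let $k \gg 0$. All implied constants depend only on $y$. We write
\[
\lambda = k + \mu(y), \qquad C = \rho\lambda, \qquad N = \chi(y(k)), \qquad v = v_k(y) = (r,-C,d,e).
\]
Thus $r = N - \rho$ and $\chi(v) = 0$. Expanding $y(k)$ in powers of $\lambda$ gives
\begin{equation}
\label{eq:asymptotics}
\kappa(v) = \lambda - \frac{2\oD(y)}{\lambda}, \qquad \frac{r}{C} = \Phi(\lambda) - \oD(y) + O(1/k).
\end{equation}
Define $\tau > 0$ by $\Phi(\tau) = r/C$. Then $\tau = \lambda + O(1/k)$, and so $2d = -\tau C + O(1)$. Theorem \ref{thm:cusp} says that
\begin{equation}
\label{eq:cusp}
2\ch_2(F) \leq \tau\ch_1(F) \quad \text{for all torsion-free $F$ with slopes in $[\mu(v),0]$.}
\end{equation}

\subsection{Stability}

The following statement is of a familiar kind (see \cite{Rek23a, Rek23b, Syz26}). Splitting off the trivial part of the quotient by a destabilizing subsheaf also appears in \cite{Mon26}.

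\begin{prop}
\label{prop:stability}
Let $Y$ be Gieseker-semistable with $\ch(Y) = y$. Then $S_k(Y)$ is Gieseker-semistable. It is slope-stable if and only if $Y$ is Gieseker-stable.
\end{prop}

\begin{proof}
By boundedness, $Y(k)$ is globally generated and has no higher cohomology. So $E = S_k(Y)$ has Chern character $v$, and $H^0(E) = 0$. Let $F \subset E$ be a saturated subsheaf of maximal slope. Then $\mu(v) \leq \mu(F) \leq 0$, and the slopes of $E/F$ are at most zero.

The sheaf $G = \OO^{\oplus N}/F$ is globally generated, and it is an extension of $Y(k)$ by $E/F$. Hence it is torsion-free, its slopes lie in $[0,\lambda]$, and $\ch_1(G) \leq C$. By \eqref{eq:cusp} we have $2\ch_2(G) \geq \tau\ch_1(G)$. The Bogomolov inequality for the Harder--Narasimhan factors $G_i$ of $G$ yields
\[
\sum_i \ch_1(G_i)(\lambda - \mu(G_i)) \leq (\lambda - \tau)\ch_1(G) \leq O(1).
\]
Assume $\ch_1(G_i) > 0$. Then $\mu(G_i) \geq k - O(1)$. This implies $\ch_0(G_i) \leq \rho$ and $\ch_1(G_i) \geq k - O(1)$. Therefore, $\lambda - \mu(G_i) = O(1/k)$. Both numbers have bounded denominator, so $\mu(G_i) = \lambda$.

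Thus there is a subsheaf $G' \subset G$, zero or slope-semistable of slope $\lambda$, such that $G/G'$ is torsion-free with $\ch_1 = 0$. By Lemma \ref{lem:trivial} this quotient is trivial. We get an exact sequence
\[
0 \to F \to \OO^{\oplus N'} \to G' \to 0,
\]
and $G' \neq 0$ because $H^0(E) = 0$. The kernel of $G' \to Y(k)$ lies in $E/F$. If it were non-zero, the image would have slope greater than $\lambda$. Hence $G' = Y'(k)$ for a subsheaf $Y' \subset Y$ of slope $\mu(y)$ and some rank $\rho'$. By \cite[Theorem 4.4.1]{HL10} we have
\[
N' \leq h^0(Y'(k)) \leq \frac{\rho'}{\rho} N,
\]
and the second inequality is strict if $Y$ is Gieseker-stable and $\rho' < \rho$. Since $\mu(F) = -\rho'\lambda/(N' - \rho')$, we get $\mu(F) \leq \mu(E)$. If $Y$ is Gieseker-stable, then equality forces $N' = N$ and $F = E$. Thus $E$ is slope-stable in this case.

In general, a Jordan--H\"older filtration of $Y$ with factors $Y_i$ induces a filtration of $E$ with factors $S_k(Y_i)$. Only finitely many Chern characters $\ch(Y_i)$ occur. So the $S_k(Y_i)$ are slope-stable, and their Chern characters are proportional to $v$. The remaining claims follow.
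\end{proof}

\subsection{Classification}

\begin{prop}
\label{prop:classification}
Let $E$ be a reflexive slope-semistable sheaf with $\ch_{\leq 1}(E) = (r,-C)$ and $\ch_2(E) \geq d$. Then there is an exact sequence
\[
0 \to E \to \OO^{\oplus N} \to Y(k) \to 0,
\]
where $Y$ is slope-semistable with $\ch_{\leq 2}(Y) = (\rho,y_1,y_2)$ and $\ch_3(Y) \geq y_3$. If $\ch_3(Y) = y_3$, then $Y$ is Gieseker-semistable and $E \cong S_k(Y)$.
\end{prop}

\begin{proof}
By \eqref{eq:cusp} we have $\ch_2(E) = d + O(1)$. Proposition \ref{prop:h2} gives $\chi(E) \leq h^2(E) = O(1)$. Since $\chi(v) = 0$, this means
\begin{equation}
\label{eq:ch3_upper}
\ch_3(E) \leq e + O(1).
\end{equation}

\smallskip
\emph{Step 1: the filtration at $\beta = 0$.}
Let $\alpha = k^{-3}$ and $\varepsilon = \alpha^2$. Let $G_1, \ldots, G_n$ be the Harder--Narasimhan factors of $E[1]$ at $(\alpha,0)$, with slopes $\nu_1 > \dots > \nu_n$. Lemma \ref{lem:origin} and \eqref{eq:cusp} show $\ch_1(G_i) \geq 1$ and $2\nu_n \geq \tau$. Moreover,
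\[
\sum_i \ch_1(G_i)(2\nu_i - \tau) = -2\ch_2(E) + \varepsilon r - \tau C = O(1).
\]
Hence $\tau \leq 2\nu_i \leq \tau + O(1)$ for all $i$. The endpoints of the interval of $G_i$ have sum $2\nu_i$ and product $-\varepsilon$. So there is $B = k + O(1)$ such that all these intervals contain $(0,\tau)$ and are contained in $(-\varepsilon, B-1)$.

\smallskip
\emph{Step 2: the masses concentrate.}
Let $j = \lfloor \tau \rfloor - 2 = k + O(1)$. The point $(1,j)$ lies inside the semicircle of each $G_i$. Let $H_i$ be the Harder--Narasimhan factors of $E[1]$ at $(1,j)$, with intervals $(a_i,b_i)$ and masses $m_i^{\pm}$. Their slopes lie between the smallest and the largest slope of a factor of some $G_l$ at $(1,j)$. By Lemma \ref{lem:masses}(iii) we get
\[
-\varepsilon \leq a_i < j < b_i \leq B - 1, \qquad (j - a_i)(b_i - j) = 1.
\]
The cubic $f = (t + \varepsilon)(t - j)(t - B)$ satisfies $f(a_i) \geq 0 \geq f(b_i)$. We have $\varepsilon\pair{(t-j)(t-B)}{E} = O(1/k)$. Together with \eqref{eq:ch3_upper} this gives
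\[
\pair{f}{E} \leq \pair{t(t-j)(t-B)}{v} + O(k) = -\pair{(t+k)(t+k-j)(t+k-B)}{y} + O(k) = O(k).
\]
Applying Lemma \ref{lem:masses}(i) to each $H_i$, we obtain the key estimate
\begin{equation}
\label{eq:key}
\sum_i \big( m_i^+ |f(b_i)| + m_i^- f(a_i) \big) \leq \pair{f}{E} \leq O(k).
\end{equation}

Let $G \subset E[1]$ be the part of the filtration formed by the factors with $a_i \geq j/2$. The quotient has the form $X[1]$ for a sheaf $X$. By Lemma \ref{lem:masses}(ii) it lies in $\Coh^{j/2}(\P^3)$, so $X$ is torsion-free with slopes at most $j/2$. We write $\sum_G$ and $\sum_X$ for sums over the factors of $G$ and $X[1]$.

For all $i$ we have $|f(b_i)| \geq j(b_i - j)$ and $b_i - j = O(1)$. If $a_i \geq j/2$, then $f(a_i) \geq \tfrac{j}{2}(j - a_i)\max\{1, j - a_i\}$. If $a_i < j/2$, then $f(a_i) \geq \tfrac{j^2}{4}(a_i + \varepsilon)$. Therefore, \eqref{eq:key} and Lemma \ref{lem:masses}(i) imply
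\begin{equation}
\label{eq:concentration}
\ch_1^j(G) = O(1), \qquad \ch_2^j(G) = O(1), \qquad \sum\nolimits_X m_i^-(a_i + \varepsilon) = O(1/k).
\end{equation}
If the sheaf $\HH^{-1}(G) \subset E$ were non-zero, it would contribute at least $j$ to $\ch_1^j(G)$. Thus $G$ is a sheaf, $G$ modulo torsion has slopes greater than $j$, and there is an exact sequence
\[
0 \to E \to X \to G \to 0.
\]

\smallskip
\emph{Step 3: the sheaf $X$ has slope zero.}
By \eqref{eq:concentration} we have
\[
C - \ch_1(G) = \ch_1(X[1]) = \sum\nolimits_X (m_i^+ b_i - m_i^- a_i) \geq j \sum\nolimits_X m_i^+ - O(1/k).
\]
Since $\ch_1(G) \geq j\ch_0(G) \geq 0$, it follows that $\ch_0(G) \leq \rho$ and $\sum_X m_i^+ = O(1)$. In particular, $\ch_{\leq 2}(G(-k)) = O(1)$. The factors of $X[1]$ satisfy $b_i(b_i - j) \leq 3$. Hence
\[
q \coloneqq j\ch_1(X) - 2\ch_2(X) = \pair{t(t-j)}{X[1]} = \sum\nolimits_X \big( m_i^+ b_i(b_i - j) + m_i^- a_i(j - a_i) \big) \leq O(1).
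\]
Let $X_+ \subset X$ be the part of the Harder--Narasimhan filtration with positive slopes, and let $X_- = X/X_+$. The slopes of $X_+$ lie in $(0,j/2]$, and those of $X_-$ lie in $[\mu(v),0]$. The Bogomolov inequality and \eqref{eq:cusp} give
\[
q \geq \tfrac{j}{2}\ch_1(X_+) + (\tau - j)|\ch_1(X_-)| \geq \tfrac{j}{2}\ch_1(X_+) + 2|\ch_1(X_-)|.
\]
Thus $X_+ = 0$, and both $q$ and $\gamma \coloneqq \ch_1(X)$ are $O(1)$.

On the other hand, $\gamma = \ch_1(G) - C = (\ch_0(G) - \rho)k + O(1)$. So $G$ has rank $\rho$, and $\ch_1(G(-k)) = y_1 + \gamma$. It follows that $\ch_2(X) = \ch_2(G) + \ch_2(E) = \gamma k + O(1)$ and $q = \gamma(j - 2k) + O(1)$. This forces $\gamma = 0$. Hence $X$ is slope-semistable of slope zero and rank $N$, with $\ch_2(X) = O(1)$.

\smallskip
\emph{Step 4: the quotient is torsion-free.}
We replace $X$ by $X^{\vee\vee}$ and $G$ by $X^{\vee\vee}/E$. This changes both sheaves only in codimension two, and it changes their $\ch_2$ by $O(1)$.

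Let $T \subset G$ be the torsion subsheaf and $E' \subset X$ its preimage. The slopes of $E'$ lie in $[\mu(v),0]$, so \eqref{eq:cusp} gives $2\ch_2(T) \leq \tau\ch_1(T) + O(1)$. The sheaf $G/T$ has rank $\rho$ and slopes in $[j, j + O(1)]$. By the Bogomolov inequality $\ch_2^j(G/T) \leq O(1)$, and hence $\ch_2(T) \geq j\ch_1(T) - O(1)$. Together we get $(2j - \tau)\ch_1(T) \leq O(1)$. So $T = E'/E$ has dimension at most one. Since $E$ is reflexive, $T = 0$.

\smallskip
\emph{Step 5: the sheaf $X$ is trivial.}
The torsion-free sheaf $Y \coloneqq G(-k)$ has bounded slopes, and
\[
\ch_{\leq 2}(Y) = (\rho, y_1, y_2 - \ell), \qquad \ell \coloneqq -\ch_2(X) + (\ch_2(E) - d).
\]
Both summands of $\ell$ are non-negative and $O(1)$. By Corollary \ref{cor:slope_zero} and \eqref{eq:ch3_upper},
\[
\ch_3(Y) - y_3 - k\ell = \ch_3(G) + e = \ch_3(X) - \ch_3(E) + e \geq -O(1).
\]
By Theorem \ref{thm:sheaf_facts}(iv), the sheaf $Y$ lies in a bounded family that does not depend on $k$. Thus $\ch_3(Y) = O(1)$, and the last inequality forces $\ell = 0$. Theorem \ref{thm:sheaf_facts}(iii) now shows $X \cong \OO^{\oplus N}$, and we have the desired sequence.

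Since $H^0(E) = 0$, the space $W = H^0(X)$ embeds into $H^0(Y(k))$. The latter has dimension $\chi(Y(k)) = N + \ch_3(Y) - y_3$. Hence $\ch_3(Y) \geq y_3$, and in case of equality $E \cong S_k(Y)$.

\smallskip
\emph{Step 6: the sheaf $Y$ is semistable.}
Maximal destabilizing subsheaves of the members of a bounded family are bounded. Suppose that the maximal slope-destabilizing subsheaf $Y' \subset Y$ has $\mu(Y') > \mu(y)$. The space $W' = W \cap H^0(Y'(k))$ has dimension $\chi(Y'(k)) - O(1)$. The kernel of $W' \otimes \OO \to Y'(k)$ is a subsheaf of $E$ with rank $\chi(Y'(k)) - O(1)$ and $\ch_1 \geq -\ch_1(Y'(k))$. By \eqref{eq:asymptotics}, applied to $Y'$ and to $y$, we have
\[
\frac{\chi(Y'(k)) - O(1)}{\ch_1(Y'(k))} = \Phi(k + \mu(Y')) + O(1) > \frac{r}{C}.
\]
So this kernel destabilizes $E$, a contradiction.

Finally, let $E \cong S_k(Y)$, and suppose that $Y$ is not Gieseker-semistable. Its maximal destabilizing subsheaf $Y'$ has slope $\mu(y)$ and satisfies $\chi(Y'(k))/\ch_0(Y') > N/\rho$. Then $S_k(Y') \subset E$ has larger slope than $E$, again a contradiction.
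\end{proof}

\subsection{Moduli spaces}

\begin{proof}[Proof of Theorem \ref{thm:main_moduli}]
Let $E$ be slope-semistable with $\ch_{\leq 1}(E) = (r,-C)$ and $\ch_2(E) \geq d$. Proposition \ref{prop:classification} applies to $E^{\vee\vee}$ and gives $\ch_2(E^{\vee\vee}) = d$. So $\ch_2(E) = d$, the quotient $E^{\vee\vee}/E$ has finite length, and
\[
\ch_3(E) \leq \ch_3(E^{\vee\vee}) = e - (\ch_3(Y) - y_3) \leq e.
\]
If equality holds throughout, then $E \cong S_k(Y)$ with $Y$ Gieseker-semistable of class $y$. Together with Proposition \ref{prop:stability}, this proves (i) and (ii).

For (iii) we show that the moduli functors are isomorphic. Let $Z$ be a scheme of finite type and $p \colon Z \times \P^3 \to Z$ the projection. For a flat family $\YY$ of Gieseker-semistable sheaves of class $y$, the sheaf $p_*\YY(k)$ is locally free and commutes with base change. Hence the kernel of $p^*p_*\YY(k) \to \YY(k)$ is a flat family of Gieseker-semistable sheaves of class $v$.

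Conversely, let $\EE$ be such a family of class $v$. Each fiber has the form $E = S_k(Y)$, and $Y(k-4)$ has no higher cohomology. Thus $H^2(E(-4)) = 0$ and $H^3(E(-4)) \cong H^0(Y(k))$. It follows that $\WW \coloneqq R^3p_*\EE(-4)$ is locally free and commutes with base change. By relative duality, the identity of $\WW$ corresponds to a morphism $\EE \to p^*\WW$. On each fiber this is the inclusion $E \to H^0(Y(k)) \otimes \OO$. So it is injective, and its cokernel is $\YY(k)$ for a flat family $\YY$ of Gieseker-semistable sheaves of class $y$.

The natural map $\WW \to p_*\YY(k)$ is an isomorphism on fibers, and hence an isomorphism. Similarly, if $\EE$ is the kernel attached to a family $\YY$, then $R^3p_*\EE(-4) \to p_*\YY(k)$ is an isomorphism. Therefore, the two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all_moduli}]
If $Y$ is torsion-free, then $S_k(Y)$ is reflexive. If $Y$ is reflexive, then $S_k(Y)$ is locally free. So the first claim follows by applying Theorem \ref{thm:main_moduli} twice.

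A Hilbert scheme of subschemes of dimension at most one in $\P^3$ is isomorphic to the moduli space of their ideal sheaves \cite[Lemma 6.13]{Kol90}, and these are stable. The Hilbert scheme of curves of degree $14$ and genus $24$ has a generically non-reduced component \cite{Mum62}. Hilbert schemes of space curves can have arbitrarily many components \cite{EHM92}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D_determines_E}]
In the coprime case all notions of stability agree. If $y_3 \leq E(y_0,y_1,y_2)$, then $M(y)$ is non-empty by \cite[Proposition 3.4]{Sch21}, and Theorem \ref{thm:main_moduli} gives $D(r,c) = d$. Conversely, assume $D(r,c) = d$. Proposition \ref{prop:classification} applied to the double dual of an extremal sheaf yields a stable sheaf $Y$ with $\ch_{\leq 2}(Y) = (y_0,y_1,y_2)$ and $\ch_3(Y) \geq y_3$.
\end{proof}

\begin{cor}
\label{cor:scaling}
Let $k \gg 0$ with $k \equiv 1 \pmod 6$. There is a slope-stable vector bundle with $\ch_{\leq 2} = k \cdot (\Phi(k), -1, -k/2)$, but no slope-semistable sheaf with $\ch_{\leq 2} = (\Phi(k), -1, -k/2)$, although this class is integral.
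\end{cor}

\begin{proof}
The bundle is $S_k(\OO)$. If $E$ were a slope-semistable sheaf of the second kind, then Proposition \ref{prop:classification} for $y = \ch(\OO)$ would apply to $(E^{\vee\vee})^{\oplus k}$. The only possibility for $Y$ is $\OO$. So this direct sum would be the stable bundle $S_k(\OO)$, which is absurd.
\end{proof}


\section{The second Chern character near slope zero}
\label{sec:delta}

We first prove Theorem \ref{thm:main_delta} in the coordinates $\kappa$ and $\vartheta$ of Section \ref{sec:small}.

\begin{thm}
\label{thm:theta}
For every $x \in \R$ we have $\delta(x) = \liminf \vartheta(E)$, where $E$ runs over slope-semistable sheaves with $-1 < \mu(E) < 0$ such that $\kappa(E) \to \infty$ and $\kappa(E) \to x$ in $\R/\Z$.
\end{thm}

\begin{proof}
Let $Y$ be slope-stable. By Proposition \ref{prop:stability} the sheaf $S_k(Y)$ is slope-stable for $k \gg 0$. By \eqref{eq:asymptotics} we have
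\[
\kappa(S_k(Y)) = k + \mu(Y) + O(1/k), \qquad \vartheta(S_k(Y)) = \oD(Y) + O(1/k).
\]
Every slope-semistable sheaf has a stable factor whose $\oD$ is not larger. So a diagonal argument shows that the lower limit is at most $\delta(x)$.

For the converse, take a sequence of sheaves $E$ as in the statement along which $\vartheta(E)$ is bounded from above. By \eqref{eq:small} they are eventually small. Let $F$ be as in Lemma \ref{lem:reduction}, and put $g(t) = \Phi(t)/t$. The inequality $z(F) \leq z(E)$ reads
\[
\big( g(\kappa(E)) - g(\kappa(F)) \big) + \frac{\vartheta(F)}{3\kappa(F)} \leq \frac{\vartheta(E)}{3\kappa(E)}.
\]
Both summands on the left are non-negative, and $g'(t) \to \tfrac16$ for $t \to \infty$. Hence $0 \leq \vartheta(F) \leq \vartheta(E)$ and $\kappa(E) - \kappa(F) \to 0$. It is therefore enough to show $\liminf \vartheta(F) \geq \delta(x)$.

We may assume $\delta(x) > 0$. Fix $0 < \delta_0 < \delta(x)$. Choose $0 < \eta \leq 1$ such that $\oD \geq \delta_0$ for all slope-semistable sheaves whose slope is within $2\eta$ of $x + \Z$. Fix an integer $T \geq \max\{2, 2\delta_0/\eta\}$. Consider a late member $F$ of the sequence, and write
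\[
\kappa = \kappa(F), \qquad \vartheta = \vartheta(F), \qquad C = -\ch_1(F), \qquad j = \kappa - T.
\]
The interval of $F[1]$ at $(\alpha,0)$ converges to $(0,\kappa)$ for $\alpha \to 0$. Let $H_i$ be the Harder--Narasimhan factors of $F[1]$ at $(1,j)$, with intervals $(a_i,b_i)$ and masses $m_i^{\pm}$. By Lemma \ref{lem:masses}(iii) we have $0 \leq a_i < j < b_i \leq \kappa$.

We pair with $t(t-j)$ and $t(t-j)(t-\kappa)$. As $\pair{t(t-\kappa)}{F} = 0$, Lemma \ref{lem:masses}(i) and Lemma \ref{lem:reduction}(iii) give
\begin{align}
\sum_i \big( m_i^+ b_i(b_i - j) + m_i^- a_i(j - a_i) \big) &= CT, \label{eq:total} \\
\sum_i \big( m_i^+ b_i(b_i - j)(\kappa - b_i) + m_i^- a_i(j - a_i)(\kappa - a_i) \big) &\leq 2C\vartheta. \label{eq:cost}
\end{align}
Let $I$ be the set of indices with $b_i \geq \kappa - \eta$. For $i \in I$ we have $b_i - j \geq T - 1$, so $a_i \geq j - 1$ and $b_i - a_i \leq T + 1$. We need three estimates.
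\begin{enumerate}
    \item By \eqref{eq:cost}, the terms of \eqref{eq:total} other than $m_i^+ b_i(b_i - j)$ for $i \in I$ sum to at most $2C\vartheta/\eta$. Hence
    \[
    \sum_{i \in I} m_i^+ \geq \frac{C}{\kappa}\left( 1 - \frac{2\vartheta}{\eta T} \right).
    \]

    \item The factors with $i \in I$ form a subobject of $F[1]$ in $\Coh^j(\P^3)$. Lemma \ref{lem:masses}(ii) for $\alpha \to 0$ shows that its pairing with $t(t - \kappa)$ is non-positive. This means
    \[
    \sum_{i \in I} m_i^+ b_i(\kappa - b_i) \geq \sum_{i \in I} m_i^- a_i(\kappa - a_i).
    \]

    \item For $i \in I$ we claim $m_i^- \geq 2\delta_0 m_i^+/(T+2)^2$. This is clear if $m_i^- \geq m_i^+$. Otherwise $H_i$ has positive rank $m_i^+ - m_i^-$. Put
    \[
    \theta \coloneqq \mu(H_i) - b_i = \frac{m_i^-(b_i - a_i)}{m_i^+ - m_i^-}.
    \]
    If $\theta \leq \eta$, then the sheaf $Q$ from Lemma \ref{lem:masses}(iv) has slope within $\eta$ of $\kappa$. Hence $2\delta_0 \leq 2\oD(Q) \leq \theta(T+2)$. If $\theta > \eta$, then $2\delta_0 \leq \theta(T+2)$ holds by the choice of $T$. In both cases
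    \[
    m_i^+ = m_i^- \left( \frac{b_i - a_i}{\theta} + 1 \right) \leq m_i^- \frac{(T+2)^2}{2\delta_0}.
    \]
\end{enumerate}
Combining \eqref{eq:cost} with (ii), we get
\[
2C\vartheta \geq (T-1)\sum_{i \in I} m_i^+ b_i(\kappa - b_i) \geq (T-1)T(j-1)\sum_{i \in I} m_i^-.
\]
Now (iii) and (i) yield
\[
\vartheta \geq \delta_0 \cdot \frac{T(T-1)}{(T+2)^2} \cdot \frac{j-1}{\kappa} \cdot \left( 1 - \frac{2\vartheta}{\eta T} \right).
\]
We pass to the limit along the sequence and then let $T \to \infty$. Since $\vartheta$ is bounded, we obtain $\liminf \vartheta(F) \geq \delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_delta}]
The function $\delta$ is even. By its definition, the lower limit in the statement equals the lower limit of
\[
R(E) \coloneqq 1 + \sqrt{24} \cdot \frac{\oD(E) - \sqrt{3\mu/2} + 3\mu/2}{\mu^{3/2}}
\]
over slope-semistable sheaves $E$ of slope $-\mu$, under the same conditions on $\mu$. Put $u = \sqrt{6/\mu}$ and $w = u(\kappa(E) + 3 - u)$. We have $\oD(E) = \tfrac12\mu^2 + \tfrac12\mu\kappa(E)$ and $u^2 = (\kappa(E) + 3)^2 + 2 - 2\vartheta(E)$. Therefore,
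\[
R(E) = 1 + w + \sqrt{6\mu}, \qquad \vartheta(E) = 1 + w + \frac{w^2}{2u^2}.
\]
For small $\mu$, Theorem \ref{thm:cusp} gives $\kappa(E) \geq 9$ and $\vartheta(E) \geq 0$, so $w$ is bounded from below. Thus $R(E)$ is bounded if and only if $\vartheta(E)$ is. In that case $R(E) - \vartheta(E) \to 0$ and $\kappa(E) + 3 - u \to 0$. Conversely, if $\vartheta(E)$ is bounded and $\kappa(E) \to \infty$, then $\mu \to 0$. The claim now follows from Theorem \ref{thm:theta}.
\end{proof}


\end{document}
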